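\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pvar}{p\text{-var}}
\newcommand{\phol}{1/p\text{-H\"ol}}

\begin{document}

\title{Gaussian Rough Paths at the Critical Exponent\\ and without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Victoir lift a Gaussian process to a rough path when its components are independent and its covariance has finite $\rho$-variation for some $\rho<2$. We replace $x^\rho$ by a general gauge $\Phi$ and determine exactly for which gauges their existence and continuity theorem holds. The answer is an integral test, which reaches the critical exponent $\rho=2$. Independence of the components turns out to be unnecessary once the expected area is subtracted.
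\end{abstract}

\section{Introduction}

Consider a continuous, centered Gaussian process $X$ on $[0,1]$ with values in $\R^d$, started at zero, and write $R=R_X$ for its covariance $\E(X_s\otimes X_t)$. For intervals $I,J$ we denote by $X_I$ the increment over $I$ and put $R(I\times J)=\E(X_I\otimes X_J)$. Friz and Victoir \cite{FV} proved that if the components of $X$ are independent and $R$ has finite 2D $\rho$-variation with $\rho<2$, then the piecewise linear approximations $X^D$ converge, together with their iterated integrals, to a geometric rough path. The limit depends H\"older continuously on the process. Fractional Brownian motion with Hurst parameter $1/4$ shows that $\rho=2$ cannot be allowed, and a footnote in \cite{FV} anticipates logarithmic refinements.

In this paper we find the exact refinement and remove the independence assumption. Call $\Phi:[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is convex and strictly increasing, $\Phi(0)=0$, and $\Phi(x)/x^2$ is non-increasing. Its inverse is denoted by $\Psi$. For $\gamma\in\{1,2\}$ set
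\[
v_\gamma(R;I)=\sup_{(J_j)}\Big(\sum_j|R(I\times J_j)|^\gamma\Big)^{1/\gamma},
\qquad
V_{\gamma,\Phi}(R)=\sup_{(I_i)}\sum_i\Phi\big(v_\gamma(R;I_i)\big),
\]
both suprema being over dissections of $[0,1]$. The case $\gamma=2$ contains every covariance for which $\Phi(|R(\cdot)|)$ is dominated by a 2D control, which is the setting of \cite{FV}. The case $\gamma=1$ extends the mixed $(1,\rho)$-variation of \cite{FGGR}. Whether a lift exists is decided by the finiteness of
\begin{equation}\label{J}
\J(\delta)=\int_0^\delta\frac{\Psi(u)^2}{u^2}\,(1+|\log u|)^{\gamma-1}\,du .
\end{equation}
The powers $x^\rho$, $1\le\rho<2$, pass this test. If $\Phi(x)=x^2(\log 1/x)^\beta$ near zero, with $\beta>0$, then $\J(1)<\infty$ if and only if $\beta>\gamma$.

Correlated components can produce a non-zero mean area, which we subtract. For a process $X$ with piecewise linear paths let
\begin{equation}\label{lift}
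\alpha_t=\E\Big(\operatorname{Anti}\int_0^tX_u\otimes dX_u\Big),\qquad
d\X_t=\X_t\otimes(dX_t-d\alpha_t),\quad \X_0=1 .
\end{equation}
We solve this equation in the tensor algebra truncated at level four and call $\hat S_4(X):=\X$ the \emph{centered lift}. It takes values in the free nilpotent group $G^4(\R^d)$. If the components are independent, or more generally if each $R(s,t)$ is a symmetric matrix, then $\alpha=0$ and $\hat S_4(X)$ is the usual lift $S_4(X)$ by iterated integrals. Here is our main result; a fuller version is given in Section \ref{secLift}.

\begin{theorem}\label{main}
Let $\gamma\in\{1,2\}$ and let $\Phi$ be a gauge with $\J(1)<\infty$. Let $\rho\in[1,2]$ be such that $\Psi(u)=O(u^{1/\rho})$ as $u\to0$ (the value $\rho=2$ always qualifies), and let $p>2\rho$. Let $X,Y$ be continuous, centered, jointly Gaussian $\R^d$-valued processes, started at zero, with
\[
V_{\gamma,\Phi}(R_X)\le K,\qquad V_{\gamma,\Phi}(R_Y)\le K .
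\]
As $|D|\to0$, the centered lifts $\hat S_4(X^D)$, $\hat S_4(Y^D)$ converge in $p$-variation distance, in every $L^q$, to limits $\X,\Y$. There are $\theta=\theta(p,\rho)>0$ and $C=C(\gamma,\Phi,p,\rho,d,K)$ such that, for all $q\in[1,\infty)$,
\begin{equation}\label{cont}
\big|d_{\pvar}(\X,\Y)\big|_{L^q}\le C\sqrt q\;\J\big(|R_{X-Y}|_\infty^{1/8}\big)^{\theta}.
\end{equation}
\end{theorem}

No independence is assumed, and nothing is required of the cross-covariance of $X$ and $Y$. For $\Phi(x)=x^\rho$ the right-hand side is at most a constant times $\sqrt q$ times a power of $|R_{X-Y}|_\infty$, and one recovers \cite[Theorem 1]{FV}; see Example \ref{exControl}. The integral test cannot be weakened, even for independent components.

\begin{theorem}\label{sharp}
Let $\gamma\in\{1,2\}$ and let $\Phi$ be a gauge with $\J(1)=\infty$. There is a continuous, centered Gaussian process in $\R^2$, with i.i.d.\ components and $V_{\gamma,\Phi}(R)<\infty$, such that the L\'evy areas of its dyadic piecewise linear approximations are not bounded in probability. For $\gamma=2$ one can even arrange that $\Phi(|R(I\times J)|)\le C|I||J|$.
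\end{theorem}

For stationary increments we obtain a criterion for the individual process.

\begin{corollary}\label{stat}
Let $X$ have $d\ge2$ i.i.d.\ components with $\E|X^i_t-X^i_s|^2=\sigma^2(|t-s|)$, where $\sigma^2\not\equiv0$ is concave and $\sigma^2(h)/\sqrt h$ is non-decreasing on $(0,1]$. Let $p>4$. Then $S_4(X^D)$ converges in probability, in $p$-variation distance, as $|D|\to0$ if and only if
\[
\int_0^1\frac{\sigma^4(h)}{h^2}\,dh<\infty .
\]
\end{corollary}

For instance, $\sigma^2(h)\asymp\sqrt h\,(\log1/h)^{-\beta/2}$ near zero gives a rough path exactly when $\beta>1$. These covariances have infinite $\rho$-variation for every $\rho<2$.

The origin of (\ref{J}) can be seen at the second level. After a time change we have $v_\gamma(R;I)\lesssim\Psi(|I|)$. A dyadic expansion bounds the variance of the area by $\sum_{I,J}|R(I\times J)|^2$, summed over all pairs of dyadic intervals. Generations $m\le n$ contribute at most a constant times $2^n\Psi(2^{-n})^2$, and the $n+1$ choices of $m$ account for the logarithm. For $\gamma=1$ only $m$ close to $n$ matters. The real work lies at levels three and four, the latter being needed because $p>4$ in the critical case. There we may not lose even a logarithm. We expand in Wiener chaos, measure increments in a Schatten $4$-norm, and reduce the contractions to one estimate for integrals over a triangle.

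Theorem \ref{main} combines with Lyons' universal limit theorem \cite{LQ} in the usual way. Let $\alpha^D$ be the mean area of $X^D$ and let the vector fields $\mathcal V_i$ be of class $C_b^\infty$. Then the solutions of
\[
dy=\sum_i\mathcal V_i(y)\,dX^{D,i}-\frac12\sum_{i,j}[\mathcal V_i,\mathcal V_j](y)\,d\alpha^{D,ij}
\]
converge in probability to the solution of the rough differential equation driven by $\X$. See \cite{FO} for the relation between area corrections and bracket drifts.

The first lifts beyond Brownian regularity are due to Coutin and Qian \cite{CQ}. After \cite{FV,FVbook}, sharp convergence rates were found by Friz and Riedel \cite{FR}, who also estimate the fourth level. Checkable criteria were given by Friz, Gess, Gulisashvili and Riedel \cite{FGGR}. Gassiat and Klose \cite{GK} replaced 2D variation by a condition on the Cameron--Martin space, and their continuity estimate also avoids a hypothesis on cross-covariances. These results assume independent components and stay a power away from the critical regularity $1/4$. For fractional Brownian motion at or below $1/4$, Chevyrev and Ferrucci \cite{ChF} exclude local square-integrable lifts, and Hairer \cite{H} obtains a limit in law after rescaling the noise. To our knowledge neither the exact threshold nor a general theorem for dependent components was known. We have not optimized $\theta$; for independent components and $\rho<2$ the rates in \cite{FR,GK} are better than those given by (\ref{cont}).

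Several of our tools are borrowed. For $\gamma=1$ the test (\ref{J}) is L.~C.~Young's condition $\sum_k\Psi(1/k)^2<\infty$ for deterministic Stieltjes integrals \cite{Young}; see \cite{Yang} for related tests and counterexamples for deterministic areas. Dyadic expansions of iterated integrals are standard \cite{CQ,LQ}, and chaos expansions of Gaussian areas and signatures appear in \cite{FU,CF}. The subtraction in (\ref{lift}) is a time-dependent form of the renormalization by translation studied in \cite{BCFP}. The passage from moment bounds to rough path distances follows the scheme of \cite{FV}.

\subsection{Notations}

We write $\pi_k$ for the projection onto $(\R^d)^{\otimes k}$. The group $G^4(\R^d)$ carries the Carnot--Carath\'eodory norm $\|g\|\asymp\max_{1\le k\le4}|\pi_k g|^{1/k}$. For group-valued paths we put $\mathbf x_{s,t}=\mathbf x_{[s,t]}=\mathbf x_s^{-1}\otimes\mathbf x_t$ and
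\[
d_{\pvar}(\mathbf x,\mathbf y)=\sup_{(I_i)}\Big(\sum_i\|\mathbf x_{I_i}^{-1}\otimes\mathbf y_{I_i}\|^p\Big)^{1/p},\qquad
d_{\phol}(\mathbf x,\mathbf y)=\sup_I\frac{\|\mathbf x_I^{-1}\otimes\mathbf y_I\|}{|I|^{1/p}} .
\]
Thus $d_{\pvar}\le d_{\phol}$. The closures of the lifts of smooth paths in these two metrics are denoted by $C_0^{0,\pvar}$ and $C_0^{0,\phol}$. They are Polish spaces, and they contain all $1/p'$-H\"older paths started at $1$ when $1\le p'<p$ \cite[Chapter 8]{FVbook}.

Let $\D_n$ be the set of closed dyadic intervals of length $2^{-n}$ in $[0,1]$, the intervals of \emph{generation} $n$. The sum $\sum_{I\subset Q}$ runs over all dyadic subintervals of a dyadic interval $Q$, including $Q$. An interval $I=[s_I,t_I]$ has left and right halves $I^-$ and $I^+$, which we call siblings. For $I\in\D_n$, let $\mathcal S(I)$ consist of the siblings of $I$ and of its ancestors. These are $n$ non-overlapping intervals.

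For a function $F$ of two variables, $F(I\times J)$ is the rectangular increment. We also write $F(I,y)=F(t_I,y)-F(s_I,y)$, and similarly $F(x,I)$. We call $F$ \emph{elementary} if it is a finite sum of products $g(x)h(y)$ of Lipschitz functions; then $dF=\partial_x\partial_yF\,dx\,dy$. Tensor products carry their Euclidean norms.

For any gauge, $\Psi$ is concave, $\Psi(u)/u$ is non-increasing and $\Psi(u)/\sqrt u$ is non-decreasing. For $c\ge1$ we have $\Psi(cu)\le c\Psi(u)$ and $\Phi(cx)\le c^2\Phi(x)$. The sequence $\phi_n=2^{n/2}\Psi(2^{-n})$ is non-increasing. Splitting (\ref{J}) dyadically gives
\begin{equation}\label{T}
\J(2^{-N})\asymp T(N):=\sum_{n\ge N}(n+1)^{\gamma-1}\phi_n^2,
\qquad\text{and}\qquad \J(\delta)\ge\Psi(1)^2\delta\quad(\delta\le1).
\end{equation}
Constants $C$ may change from line to line. They do not depend on $q$, on dissections, or on the Lipschitz constants of the functions involved.

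\section{Dyadic Integration}

This section is deterministic. Paths are Lipschitz, with values in finite-dimensional Euclidean spaces whose dimension does not enter the constants. We fix $H\in(0,1/2]$.

\subsection{On dyadic norms}

For a square-summable family $u=(u_i)$ of vectors define
\[
|u|_4=\Big(\sum_{i,j}\langle u_i,u_j\rangle^2\Big)^{1/4}=\Big|\sum_iu_i\otimes u_i\Big|^{1/2}.
\]

\begin{lemma}\label{schatten}
(i) $|\cdot|_4$ is a norm, it does not increase on passing to a subfamily, and $\sup_i|u_i|\le|u|_4\le(\sum_i|u_i|^2)^{1/2}$. For scalar families it is the $\ell^2$-norm.\\
(ii) $|\sum_iu_i\otimes w_i|\le|u|_4|w|_4$.\\
(iii) $|(u_i\otimes w_i)_i|_4\le\sup_i|u_i|\;|w|_4$.\\
(iv) For scalar coefficients, $|\sum_ic_iu_i|\le|c|_{\ell^2}|u|_4$ and $|\sum_{i,j}c_{ij}\,u_i\otimes w_j|\le|c|_{\ell^2}|u|_4|w|_4$.
\end{lemma}

\begin{proof}
The quantity $|u|_4$ is the Schatten $4$-norm of the operator $c\mapsto\sum c_iu_i$ on $\ell^2$. It lies between the operator norm and the Hilbert--Schmidt norm. This gives (i), and also (iv), because operator norms multiply under tensor products. For (ii) and (iii) use $\langle u_i\otimes w_i,u_j\otimes w_j\rangle=\langle u_i,u_j\rangle\langle w_i,w_j\rangle$ and Cauchy--Schwarz.
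\end{proof}

\begin{definition}
Let $Q$ be a dyadic interval. For a path $U$ put $[U]_Q=|(U_I)_{I\subset Q}|_4$. A \emph{kernel} is a real elementary function $S$ on $[0,1]^2$ with $S(0,\cdot)=S(\cdot,0)=0$. For a kernel put
\begin{align*}
r_S(I)&=\sup_{I'\subset I,\;J\subset[0,1]}\big(|S(I'\times J)|+|S(J\times I')|\big)
+\sum_{J\in\mathcal S(I)}\big(|S(I\times J)|+|S(J\times I)|\big),\\
[S]_Q^2&=\sum_{I\subset Q}r_S(I)^2+\sum_{I,J\subset Q}S(I\times J)^2 .
\end{align*}
The supremum in $r_S(I)$ is over arbitrary intervals. Finally,
\[
\|U\|_H=\sup_Q\frac{[U]_Q}{|Q|^H},\qquad \|S\|_{2H}=\sup_Q\frac{[S]_Q}{|Q|^{2H}} .
\]
\end{definition}

All these quantities are seminorms. Fix $Q=[s,t]$. We say that a function $F$ on $Q^2$ is \emph{built from} $S$ if
\[
F(x,y)=\sum_kc_kS(z_k,z_k'),\qquad \sum_kc_k=0,\quad \sum_k|c_k|\le4,
\]
where each $z_k,z'_k$ is one of the symbols $s,t,x,y$. Rectangular increments with such corners are examples. So are the expressions $a_S(z,z')$, where
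\begin{equation}\label{a}
a_S(x,y)=\tfrac12S(x,x)+\tfrac12S(y,y)-S(x,y).
\end{equation}

\begin{lemma}\label{built}
If $F$ is built from $S$, then $F$ is elementary and, for $x,y\in Q$ and dyadic $I\subset Q$,
\[
|F(x,y)|\le C[S]_Q,\qquad |F(I,y)|+|F(x,I)|\le Cr_S(I),\qquad \sum_{I,J\subset Q}F(I\times J)^2\le C[S]_Q^2 .
\]
In particular, if $F=f(x)$ does not depend on $y$, then $\sup_Q|f|+[f]_Q\le C[S]_Q$.
\end{lemma}

\begin{proof}
Moving one argument of $S$ within $I$ changes its value by at most $r_S(I)$. This gives the second bound. It also gives $|S(z,z')-S(s,s)|\le2r_S(Q)$ for $z,z'\in Q$, and hence the first bound, since $\sum c_k=0$. Only the terms $S(x,y)$ and $S(y,x)$ have non-zero rectangular increments, which gives the third.
\end{proof}

\subsection{The integrals}

Up to a null set, the triangle $\{x<y\}\cap Q^2$ is the disjoint union of the squares $L^-\times L^+$, $L\subset Q$. Consequently
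\begin{equation}\label{whitney}
\int_Q(P_x-P_{s_Q})\otimes dU_x=\sum_{L\subset Q}P_{L^-}\otimes U_{L^+}.
\end{equation}
This series, and the similar ones below, converge absolutely because the functions are Lipschitz or elementary.

\begin{proposition}\label{oneD}
Let $Q=[s,t]$ be dyadic and $Z_x=\int_s^xP\otimes dU$. Then, with $C=C(H)$,
\[
\sup_Q|Z|+[Z]_Q\le C|Q|^H\|U\|_H\Big(\sup_Q|P|+[P]_Q\Big).
\]
In particular, $\big|\int_{s<t_1<\dots<t_k<t}dU^1_{t_1}\otimes\dots\otimes dU^k_{t_k}\big|\le C^k|Q|^{kH}\prod_l\|U^l\|_H$.
\end{proposition}

\begin{proof}
Assume $\|U\|_H\le1$ and $\sup_Q|P|+[P]_Q\le1$. By (\ref{whitney}), for $I\subset Q$,
\[
Z_I=P_{s_I}\otimes U_I+A_I,\qquad A_I=\sum_{L\subset I}P_{L^-}\otimes U_{L^+}.
\]
Lemma \ref{schatten}(i),(ii) give $|Z_I|\le|I|^H$. If $x\in Q$ is a dyadic rational, then $[s,x]$ is a union of dyadic subintervals of $Q$ of distinct lengths. Hence $\sup_Q|Z|\le C|Q|^H$.

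By Lemma \ref{schatten}(iii), the family $(P_{s_I}\otimes U_I)_{I\subset Q}$ has $|\cdot|_4$-norm at most $|Q|^H$. Next take $I,J\subset Q$ of the same generation $n$. Cauchy--Schwarz gives
\[
\langle A_I,A_J\rangle^2\le\sum_{L\subset I,\,L'\subset J}\langle P_L,P_{L'}\rangle^2\;\cdot\sum_{L\subset I,\,L'\subset J}\langle U_L,U_{L'}\rangle^2 .
\]
The last factor equals $\langle\sum_{L\subset I}U_L\otimes U_L,\sum_{L'\subset J}U_{L'}\otimes U_{L'}\rangle$, which is at most $[U]_I^2[U]_J^2\le2^{-4nH}$. The first factor, summed over all such $I,J$, is at most $[P]_Q^4\le1$. So the $A_I$ of generation $n$ form a family of $|\cdot|_4$-norm at most $2^{-nH}$. The triangle inequality over the generations with $2^{-n}\le|Q|$ yields $[Z]_Q\le C|Q|^H$. For the last statement, iterate starting from $P\equiv1$.
\end{proof}

\begin{proposition}\label{twoD}
Let $Q=[s,t]$ be dyadic, let $S,S'$ be kernels and let $F$ be built from $S$.\\
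(i) For any paths $U,W$,
\[
\Big|\int_{s<x<y<t}F(x,y)\,dU_x\otimes dW_y\Big|\le C|Q|^{2H}[S]_Q\|U\|_H\|W\|_H .
\]
(ii) If $F(x,x)=0$ for all $x\in Q$, then
\[
\Big|\int_{s<x<y<t}F(x,y)\,dS'(x,y)\Big|\le C[S]_Q[S']_Q .
\]
\end{proposition}

\begin{proof}
Let $G(x,y)$ stand for $U_x\otimes W_y$ in (i) and for $S'(x,y)$ in (ii). Let $c_L$ be the midpoint of $L$. On $L^-\times L^+$ we have
\[
F(x,y)=F(c_L,c_L)-F([x,c_L],c_L)+F(c_L,[c_L,y])-F([x,c_L]\times[c_L,y]).
\]
Write each increment as an integral and decompose the resulting triangles as in (\ref{whitney}). This gives $\int_{s<x<y<t}F\,dG=\Sigma_0-\Sigma_1+\Sigma_2-\Sigma_3$, where $L$ runs over the dyadic subintervals of $Q$ and
\begin{align*}
\Sigma_0&=\sum_LF(c_L,c_L)\,G(L^-\times L^+),\\
\Sigma_1&=\sum_L\sum_{I\subset L^-}F(I^+,c_L)\,G(I^-\times L^+),\\
\Sigma_2&=\sum_L\sum_{J\subset L^+}F(c_L,J^-)\,G(L^-\times J^+),\\
\Sigma_3&=\sum_L\sum_{I\subset L^-,\,J\subset L^+}F(I^+\times J^-)\,G(I^-\times J^+).
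\end{align*}
A pair $(I,J)$ occurs at most once in $\Sigma_3$, because $L$ is the smallest dyadic interval containing both. The sum $\Sigma_2$ is the mirror image of $\Sigma_1$ and is bounded in the same way. We use Lemma \ref{built} throughout.

(i) Assume $\|U\|_H,\|W\|_H\le1$. Lemma \ref{schatten}(ii),(iii) bound $|\Sigma_0|$ by $C[S]_Q[U]_Q[W]_Q$, and Lemma \ref{schatten}(iv) gives the same bound for $|\Sigma_3|$. Write
\[
\Sigma_1=\sum_Lb_L\otimes W_{L^+},\qquad b_L=\sum_{I\subset L^-}F(I^+,c_L)\,U_{I^-}.
\]
By Lemma \ref{schatten}(iv), $|b_L|^2\le C|L|^{2H}\sum_{I\subset L}r_S(I)^2$. Summing first within each generation, we get $\sum_L|b_L|^2\le C|Q|^{2H}[S]_Q^2$. Therefore $|\Sigma_1|\le|b|_4[W]_Q\le C|Q|^{2H}[S]_Q$.

(ii) Here $\Sigma_0=0$, and $|\Sigma_3|\le C[S]_Q[S']_Q$ by Cauchy--Schwarz. For fixed $I$, the intervals $L^+$ with $I\subset L^-$ are distinct members of $\mathcal S(I^-)$. Hence
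\[
|\Sigma_1|\le C\sum_{I\subset Q}r_S(I^+)\,r_{S'}(I^-)\le C[S]_Q[S']_Q .\qedhere
\]
\end{proof}

\section{Gaussian Processes and the $\Phi$-variation of their Covariance}

From now on all processes are continuous, centered, Gaussian and started at zero. We abbreviate $v_X(I)=v_\gamma(R_X;I)$.

\subsection{Examples}

\begin{example}[Covariances dominated by a 2D control]\label{exControl}
Suppose that $\sum_k\Phi(|R(A_k)|)\le K$ for every partition of $[0,1]^2$ into rectangles $A_k$. If $x=(\sum_jx_j^2)^{1/2}>0$ with $x_j\ge0$, then $\Phi(x_j)\ge x_j^2\Phi(x)/x^2$, so that $\Phi(x)\le\sum_j\Phi(x_j)$. It follows that $V_{2,\Phi}(R)\le K$.

Theorem 1 of \cite{FV} assumes finite $\rho$-variation, $\rho<2$, over grid-like partitions. By \cite[Theorem 1(ii)]{FVnote}, for each $\rho'>\rho$ the $\rho'$-variation over all partitions into rectangles is bounded by a constant times the grid-like $\rho$-variation. Given $p>2\rho$, choose $\rho<\rho'<\min(2,p/2)$ and $\Phi(x)=x^{\rho'}$. Then Theorem \ref{main} applies with exponent $\rho'$, and $\J(\delta)$ is bounded by a constant times a positive power of $\delta$ on bounded sets. Projection onto $G^3(\R^d)$ does not increase $d_{\pvar}$, so we obtain \cite[Theorem 1]{FV}. Subtracting the initial values of $X$ and $Y$ costs at most a factor $4$ in $|R_{X-Y}|_\infty$.
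\end{example}

\begin{example}[Stationary increments]\label{exStat}
Let $\Phi$ be any gauge. By concavity, $\Psi(h)=\int_{(0,1]}\min(h,a)\,\mu(da)$ on $[0,1]$ for some positive measure $\mu$. If $B$ is a Brownian motion, $(B_{t+a}-B_t)/\sqrt2$ has increment variance $\min(|t-s|,a)$. Mixing covariances, we obtain a real Gaussian process with $\E|X_t-X_s|^2=\Psi(|t-s|)$. It has a continuous version because $\Psi(h)\le\Psi(1)\sqrt h$ for $h\le 1$. Put
\begin{equation}\label{g}
g_I(y)=\Psi(|y-s_I|)-\Psi(|y-t_I|),\qquad\text{so that}\qquad \E\big(X_I(X_y-X_z)\big)=\tfrac12\big(g_I(y)-g_I(z)\big).
\end{equation}
By concavity, $|g_I|\le\Psi(|I|)$, and $g_I$ is monotone on each of $[0,s_I]$, $I$ and $[t_I,1]$. Hence $v_1(R;I)\le3\Psi(|I|)$. For $d$ independent copies we get $V_{1,\Phi}(R)\le9d$. For powers this criterion is contained in \cite{FGGR}.
\end{example}

\subsection{Piecewise-linear approximations}

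\begin{lemma}\label{PL}
For every dissection $D$ we have $V_{\gamma,\Phi}(R_{X^D})\le V_{\gamma,\Phi}(R_X)$. If $v_X(I)\le K\Psi(|I|)$ for all intervals $I$, then the same is true for $X^D$.
\end{lemma}

\begin{proof}
Let $D=(t_i)$ and $u\in(0,1)$. For $t\in[t_i,t_{i+1}]$ put $\tau_u(t)=t_{i+1}$ if $t-t_i>u(t_{i+1}-t_i)$, and $\tau_u(t)=t_i$ otherwise. Each $\tau_u$ is non-decreasing, and
\[
X^D_t=\int_0^1X_{\tau_u(t)}\,du,\qquad t=\int_0^1\tau_u(t)\,du .
\]
Write $\tau_uI=[\tau_u(s_I),\tau_u(t_I)]$. Then $R_{X^D}(I\times J)=\iint R_X(\tau_uI\times\tau_{u'}J)\,du\,du'$. Since $\tau_{u'}$ maps dissections to dissections, Minkowski's inequality gives $v_{X^D}(I)\le\int_0^1v_X(\tau_uI)\,du$. The two claims follow from Jensen's inequality, applied to $\Phi$ and to $\Psi$ respectively.
\end{proof}

We call a process \emph{elementary} if it has the form $\sum_{k\le m}\xi_kh_k(t)$, with $(\xi_k)$ a Gaussian vector and $h_k$ deterministic Lipschitz paths. Its components are Lipschitz paths in a finite-dimensional subspace of $L^2(\mathbb P)$, and the entries of its covariance are kernels. Piecewise linear approximations are elementary, and the definition (\ref{lift}) makes sense for all elementary processes.

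\begin{lemma}\label{time}
Let $X,Y$ be elementary with $V_{\gamma,\Phi}(R_X),V_{\gamma,\Phi}(R_Y)\le K$. There is a Lipschitz increasing bijection $\tau$ of $[0,1]$ such that, for all intervals $I$,
\[
v_{X\circ\tau}(I),\ v_{Y\circ\tau}(I)\le(1+2K)\Psi(|I|).
\]
\end{lemma}

\begin{proof}
Let $\lambda_X(t)$ be the supremum of $\sum_i\Phi(v_X(I_i))$ over dissections of $[0,t]$. Then $\Phi(v_X([s,t]))\le\lambda_X(t)-\lambda_X(s)$. Now $v_X$ is subadditive on adjacent intervals, $v_X(I)=O(|I|)$, and $\Phi$ is locally Lipschitz. So truncating a dissection of $[0,t]$ at $s$ lowers the sum by at most $O(t-s)$, and $\lambda_X$ is Lipschitz. Put $\lambda(t)=t+\lambda_X(t)+\lambda_Y(t)$ and $\tau(u)=\lambda^{-1}(\lambda(1)u)$. Then $v_{X\circ\tau}(I)=v_X(\tau I)\le\Psi(\lambda(1)|I|)$, and $1\le\lambda(1)\le1+2K$. The same holds for $Y$.
\end{proof}

\subsection{Dyadic estimates for the covariance}

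In this subsection $\gamma,\Phi,\rho$ are as in Theorem \ref{main}, and $0<H<1/(2\rho)$. The processes $X,Y$ are elementary and jointly Gaussian, and they satisfy
\begin{equation}\label{holder}
v_X(I),\ v_Y(I)\le K\Psi(|I|)\qquad\text{for all intervals }I .
\end{equation}

\begin{lemma}\label{energy}
Let $S$ be an entry of $R_X$. Then $\|S\|_{2H}\le C$, and $\|X^i\|_H\le C$ for all $i$. Moreover, for $M\ge0$, the terms of $[S]^2_{[0,1]}$ in which $I$ or $J$ has generation at least $2M$ add up to at most $C\J(2^{-M})^{1/2}$.
\end{lemma}

\begin{proof}
Since $R^{ij}(J\times I)=R^{ji}(I\times J)$, the bound (\ref{holder}) controls $S$ in both variables. For $I\in\D_n$ it reads $v_X(I)\le K2^{-n/2}\phi_n$. Fix $Q\in\D_g$; it contains $2^n|Q|$ intervals of generation $n\ge g$. The set $\mathcal S(I)$ consists of $n$ non-overlapping intervals. Using Cauchy--Schwarz when $\gamma=2$, we obtain
\[
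\sum_{I\in\D_n,\,I\subset Q}r_S(I)^2\le C|Q|(n+1)^{\gamma-1}\phi_n^2 .
\]
For $g\le m\le n$, let $W_{n,m}$ be the sum of $S(I\times J)^2+S(J\times I)^2$ over $I\in\D_n$ and $J\in\D_m$ contained in $Q$. If $\gamma=2$, then
\[
W_{n,m}\le2\sum_Iv_X(I)^2\le C|Q|\phi_n^2 .
\]
If $\gamma=1$, then, because $\phi_n\le\phi_m$,
\[
W_{n,m}\le2\max_Iv_X(I)\sum_Jv_X(J)\le C|Q|\,2^{-(n-m)/2}\phi_m^2 .
\]
In both cases, for $N\ge g$, the terms of $[S]_Q^2$ which involve a generation $n\ge N$ add up to at most
\begin{equation}\label{tail}
C|Q|\Big(T(N)+\sum_{g\le m<N}2^{-(N-m)/2}\phi_m^2\Big).
\end{equation}
Taking $N=g$ gives $[S]_Q^2\le C|Q|T(g)$. If $\rho=2$, this is at most $C|Q|\le C|Q|^{4H}$. If $\rho<2$, then $\phi_n^2\le C2^{-n(2/\rho-1)}$, and so $|Q|T(g)\le C(g+1)|Q|^{2/\rho}\le C|Q|^{4H}$. The bound for $X^i$ follows from $[X^i]_Q^4\le[R^{ii}_X]_Q^2$.

Finally take $g=0$ and $N=2M$. Splitting the sum in (\ref{tail}) at $m=M$ bounds it by $C(T(M)+2^{-M/2})$. By (\ref{T}) this is at most $C\J(2^{-M})^{1/2}$.
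\end{proof}

\begin{lemma}\label{diff}
Let $\varepsilon=|R_{X-Y}|_\infty$. There is $\kappa=\kappa(H,\rho)>0$ such that, for all $i,j$,
\[
\|X^i-Y^i\|_H+\|R^{ij}_X-R^{ij}_Y\|_{2H}\le C\J(\varepsilon^{1/8})^\kappa .
\]
\end{lemma}

\begin{proof}
The case $\varepsilon=0$ is trivial, and the case $\varepsilon>1$ follows from Lemma \ref{energy}. Otherwise let $M\ge0$ be the least integer with $2^{-M}\le\varepsilon^{1/8}$, and put $\eta=\J(\varepsilon^{1/8})$. By (\ref{T}),
\[
2^{4M}\varepsilon\le16\,\varepsilon^{1/2}\le C\eta^{1/2}.
\]
Let $S=R_X^{ij}-R_Y^{ij}$. The variances of $X$ and $Y$ are bounded by (\ref{holder}), so $|S|_\infty\le C\sqrt\varepsilon$. Hence $r_S(I)\le C(n+1)\sqrt\varepsilon$ for $I\in\D_n$. There are fewer than $2^{2M}$ intervals of generation below $2M$. The terms of $[S]^2_{[0,1]}$ involving only these intervals therefore add up to at most $C2^{4M}\varepsilon$. The other terms are bounded by applying Lemma \ref{energy} to $X$ and to $Y$ separately. Thus $[S]_{[0,1]}\le C\eta^{1/4}$.

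Split the family $(X^i_I-Y^i_I)_I$ at generation $2M$ in the same way. The coarse part has $|\cdot|_4^4\le C2^{4M}\varepsilon^2$. The fine parts of $X^i$ and of $Y^i$ each have $|\cdot|_4^4\le C\eta^{1/2}$, by Lemma \ref{energy}. The triangle inequality gives $[X^i-Y^i]_{[0,1]}\le C\eta^{1/8}$.

Let $H_1$ be the midpoint of $H$ and $1/(2\rho)$. Lemma \ref{energy}, applied with $H_1$, now gives for every dyadic $Q$
\[
[X^i-Y^i]_Q\le C\min(\eta^{1/8},|Q|^{H_1}),\qquad [S]_Q\le C\min(\eta^{1/4},|Q|^{2H_1}).
\]
Taking weighted geometric means, and using $\eta\le\J(1)$, proves the claim with $\kappa=(1-H/H_1)/8$.
\end{proof}

\section{Multidimensional Gaussian Processes}

\subsection{Wiener chaos}

We use three standard facts \cite[Chapters 3 and 5]{Janson}. Let $E\subset L^2(\mathbb P)$ be a space of centered, jointly Gaussian variables. First, a product of elements of $E$ is a sum over partial pairings of its factors. Each term is the product of the covariances of the pairs times the Wick product of the unpaired factors. Second, the Wick product defines a linear map $\mathcal W:E^{\otimes l}\to L^2(\mathbb P)$ of norm at most $\sqrt{l!}$. Third, a polynomial $Z$ of degree at most $k$ in elements of $E$ satisfies
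\begin{equation}\label{hyper}
|Z|_{L^q}\le C_k\,q^{k/2}|Z|_{L^2},\qquad q\ge1 .
\end{equation}

\begin{lemma}\label{wick}
Let $X$ be elementary, let $\X=\hat S_4(X)$, and let $k\le4$. For $s<t$,
\[
\X^{i_1\dots i_k}_{s,t}=\sum_\nu\mathcal W(\Theta_\nu),
\]
where $\nu$ runs over the partial pairings of $\{1,\dots,k\}$. For the empty pairing, $\Theta_\nu$ is the iterated integral over $[s,t]$ of the $E$-valued paths $X^{i_1},\dots,X^{i_k}$. For the other pairings, let $S$ be the entry $R^{i_li_m}$ belonging to the first listed pair $(lm)$, and $S'$ the entry belonging to the second. Let $U,W$ be the components at the unpaired positions, in order. Then $\Theta_\nu$ is as follows.
\begin{itemize}
\item[(a)] For $k=2$ and $\nu=(12)$, it is $a_S(s,t)$.
\item[(b)] For $k=3$, it is $\int_s^tf(x)\,dU_x$, where $f(x)$ is
\[
(12):\ a_S(s,x),\qquad(23):\ a_S(x,t),\qquad(13):\ S([s,x]\times[x,t]).
\]
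\item[(c)] For $k=4$ and one pair, it is $\int_{s<x<y<t}F(x,y)\,dU_x\otimes dW_y$, where $F(x,y)$ is
\[
\begin{array}{lll}
(12):\ a_S(s,x),&(23):\ a_S(x,y),&(34):\ a_S(y,t),\\[2pt]
(13):\ S([s,x]\times[x,y]),&(24):\ S([x,y]\times[y,t]),&(14):\ S([s,x]\times[y,t]).
\end{array}
\]
\item[(d)] For $\nu=(12)(34)$, it is $-\int_s^ta_S(s,x)\,d_xa_{S'}(x,t)$.
\item[(e)] For the other two complete pairings, it is $\int_{s<x<y<t}F(x,y)\,dS'(x,y)$, where $F(x,y)$ is
\[
(13)(24):\ S([s,x]\times[x,y]),\qquad(23)(14):\ a_S(x,y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Iterating (\ref{lift}) writes $\X^{i_1\dots i_k}_{s,t}$ as a sum over the ways of cutting the word $i_1\dots i_k$ into blocks of length one or two. Each term is an iterated integral, in which a block $i$ contributes $dX^i$ and a block $ij$ contributes $-d\alpha^{ij}$. Apply Wick's formula to the factors $\dot X$. Then group the terms by the pairing $\nu$ which consists of the Wick pairs together with the blocks of length two.

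A pair $(lm)$ with $m>l+1$ can only be a Wick pair, and it contributes $dR^{i_li_m}(t_l,t_m)$. A pair $(l,l+1)$ can arise in both ways. With $i=i_l$ and $j=i_{l+1}$, it contributes the measure
\[
\mu^{ij}(du,du')=1_{u<u'}\,dR^{ij}(u,u')-d\alpha^{ij}_u\,\delta_u(du').
\]
The symmetric part of $\int_0^tX\otimes dX$ is $\frac12X_t\otimes X_t$, so $\E\int_0^tX\otimes dX=\alpha_t+\frac12R(t,t)$. It follows that, for $x<y$,
\begin{align*}
\mu^{ij}(\{x\le u\le u'\le y\})
&=\E\int_x^y(X^i_u-X^i_x)\,dX^j_u-(\alpha^{ij}_y-\alpha^{ij}_x)\\
&=\tfrac12R^{ij}(y,y)-\tfrac12R^{ij}(x,x)-\big(R^{ij}(x,y)-R^{ij}(x,x)\big)\\
&=a_{R^{ij}}(x,y).
\end{align*}
Now integrate out the two variables of the first listed pair. This gives (a), (b), (c) and (e). For (d), it leaves the integral of $a_S(s,x)$ against the first marginal of $\mu^{i_3i_4}$ restricted to $\{u'\le t\}$. That marginal is $-d_xa_{S'}(x,t)$.
\end{proof}

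The centering has removed the mean area from these formulas. Every term is expressed through the paths and the values of the covariance.

\subsection{Continuity estimates for lifts of elementary processes}

\begin{proposition}\label{levels}
Let $X,Y$ be elementary and jointly Gaussian, with centered lifts $\X,\Y$. Suppose that, for all $i,j$,
\[
\|X^i\|_H,\ \|Y^i\|_H,\ \|R_X^{ij}\|_{2H},\ \|R_Y^{ij}\|_{2H}\le K,\qquad
\|X^i-Y^i\|_H,\ \|R_X^{ij}-R_Y^{ij}\|_{2H}\le\delta .
\]
Then, with $C=C(H,K,d)$, for all dyadic $Q$ and $1\le k\le4$,
\[
|\pi_k\X_Q|_{L^2}+|\pi_k\Y_Q|_{L^2}\le C|Q|^{kH},\qquad|\pi_k(\X_Q-\Y_Q)|_{L^2}\le C\delta|Q|^{kH}.
\]
\end{proposition}

\begin{proof}
Each $\Theta_\nu$ in Lemma \ref{wick} is a multilinear function of the paths and kernels occurring in it. We claim that, for arbitrary paths and kernels as arguments,
\begin{equation}\label{multi}
|\Theta_\nu|\le C|Q|^{kH}\prod_{\text{paths }U}\|U\|_H\prod_{\text{kernels }S}\|S\|_{2H}.
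\end{equation}
For the empty pairing this is Proposition \ref{oneD}. All the integrands in (a)--(e) are built from $S$. Case (a) is Lemma \ref{built}. Case (b) follows from Lemma \ref{built} and Proposition \ref{oneD} with $P=f$. Case (c) is Proposition \ref{twoD}(i). In case (d), put $f=a_S(s,\cdot)$ and $\tilde f=a_{S'}(\cdot,t)$. Since $f(s)=0$, formula (\ref{whitney}) and Lemma \ref{built} give $|\Theta_\nu|\le[f]_Q[\tilde f]_Q\le C[S]_Q[S']_Q$. In case (e) both integrands vanish for $x=y$, so Proposition \ref{twoD}(ii) applies. This proves (\ref{multi}).

Take for $E$ the span of $X$ and $Y$ together. The first estimate follows from (\ref{multi}) and the boundedness of $\mathcal W$. For the second, change the arguments of $\Theta_\nu$ from those of $X$ to those of $Y$, one at a time, and apply (\ref{multi}) to each difference.
\end{proof}

\begin{corollary}\label{elementary}
Let $\gamma,\Phi,\rho,p$ be as in Theorem \ref{main}. Let $X,Y$ be elementary and jointly Gaussian, with $V_{\gamma,\Phi}(R_X),V_{\gamma,\Phi}(R_Y)\le K$. Then their centered lifts satisfy (\ref{cont}). Under (\ref{holder}), the same estimate holds for $d_{\phol}$.
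\end{corollary}

\begin{proof}
Assume first (\ref{holder}), and let $H$ be the midpoint of $1/p$ and $1/(2\rho)$. By Lemmas \ref{energy} and \ref{diff}, Proposition \ref{levels} applies with $\delta=C\J(|R_{X-Y}|_\infty^{1/8})^\kappa$. Lemma \ref{kolm} in the appendix gives the estimate for $d_{\phol}$, with $\theta=\kappa/4$.

In general, apply this to $X\circ\tau$ and $Y\circ\tau$, with $\tau$ from Lemma \ref{time}. These processes are elementary, and $\hat S_4(X\circ\tau)=\hat S_4(X)\circ\tau$. Neither $d_{\pvar}$ nor $|R_{X-Y}|_\infty$ is affected by the time change.
\end{proof}

\subsection{Centered lift of a Gaussian process}\label{secLift}

The following statement contains Theorem \ref{main}.

\begin{theorem}\label{full}
Let $\gamma,\Phi,\rho,p,K$ and $X,Y$ be as in Theorem \ref{main}.\\
(i) (Existence) There is a random element $\X$ of $C_0^{0,\pvar}([0,1],G^4(\R^d))$, with $\pi_1\X=X$, such that for all $q<\infty$
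\[
\big|d_{\pvar}(\hat S_4(X^D),\X)\big|_{L^q}\to0\qquad\text{as }|D|\to0 .
\]
For $p<5$, its projection onto $G^{[p]}(\R^d)$ is a geometric $p$-rough path.\\
(ii) (Continuity) The estimate (\ref{cont}) holds.\\
(iii) (Gaussian tail) $\E\exp\big(c\,d_{\pvar}(\X,1)^2\big)<\infty$ for some $c=c(\gamma,\Phi,p,\rho,d,K)>0$.\\
(iv) (H\"older case) Under (\ref{holder}), statements (i)--(iii) hold with $d_{\phol}$ and $C_0^{0,\phol}$.\\
(v) (Consistency) If each $R_X(s,t)$ is a symmetric matrix, then $\X$ is the limit of $S_4(X^D)$. In particular, it extends the natural lift of \cite{FV} when the hypotheses of that paper hold.
\end{theorem}

\begin{proof}
Both $X^D$ and its mean area are Lipschitz. Hence $\hat S_4(X^D)$ is $1/2$-H\"older as a path in $G^4(\R^d)$. Since $p>2$, it belongs to $C_0^{0,\phol}\subset C_0^{0,\pvar}$. By Lemma \ref{PL}, Corollary \ref{elementary} applies to the pair $X^D,X^{D'}$, with constants independent of the dissections. The map $t\mapsto X_t$ is uniformly continuous in $L^2$, so $|R_{X^D-X^{D'}}|_\infty\to0$ as $|D|,|D'|\to0$. Also $\J(\delta)\to0$ as $\delta\to0$. The lifts are therefore Cauchy in every $L^q$, and (i) follows by completeness.

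For (ii), apply Corollary \ref{elementary} to $X^D,Y^D$. We have $|R_{X^D-Y^D}|_\infty\le|R_{X-Y}|_\infty$, and it remains to let $|D|\to0$. Taking $Y=0$ gives $|d_{\pvar}(\X,1)|_{L^q}\le C\sqrt q$ for all $q$, and (iii) follows by expanding the exponential. For (iv), repeat the argument with the second statements of Lemma \ref{PL} and Corollary \ref{elementary}. In (v), the matrix $\E(X^D_u\otimes\dot X^D_u)$ is a linear combination of values of $R_X$. It is therefore symmetric, and the mean area of $X^D$ vanishes.
\end{proof}

\begin{remark}
The centering in (\ref{lift}) is applied to the areas over $[0,t]$, so for dependent components the lift may depend on the choice of time origin. Also, (\ref{holder}) concerns the whole strip $I\times[0,1]$. It is thus a different hypothesis from the H\"older domination on diagonal squares used in \cite{FV}.
\end{remark}

\section{Sharpness}

We first prove Theorem \ref{sharp}. The area $A$ of a piecewise linear approximation is a polynomial of degree two in Gaussian variables. By (\ref{hyper}) and the Paley--Zygmund inequality, $\mathbb P(A^2\ge\frac12\E A^2)\ge c$ for a universal $c>0$. So it suffices to show that $\E A^2\to\infty$ along the dyadic approximations.

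\subsection{The case $\gamma=1$}

Let $X^1,X^2$ be independent copies of the process of Example \ref{exStat}. Take the uniform dissection into $N\ge4$ intervals $I_1,\dots,I_N$ of length $h=1/N$. Put $\Gamma_{ij}=\E(X^1_{I_i}X^1_{I_j})$ and $\Sigma_{ij}=\operatorname{sgn}(j-i)$. The area is $A=\frac12\sum_{i,j}\Sigma_{ij}X^1_{I_i}X^2_{I_j}$, and so
\[
4\E A^2=\operatorname{tr}(\Gamma\Sigma\Gamma\Sigma^{\top})=-\sum_{i,j}(\Gamma\Sigma)_{ij}(\Gamma\Sigma)_{ji}.
\]
We have $(\Gamma\Sigma)_{ij}=\E\big[X^1_{I_i}(X^1_{(j-1)h}+X^1_{jh}-X^1_0-X^1_1)\big]$. By (\ref{g}), this equals $b_{j-i}+e_i$, where
\[
b_k=\tfrac12\big(\Psi(|k+1|h)-\Psi(|k-1|h)\big),\qquad e_i=-\tfrac12\big(g_{I_i}(0)+g_{I_i}(1)\big).
\]
The sequence $b$ is odd. Telescoping gives $\sum_{|k|<N}|b_k|\le2\Psi(1)$ and $\sum_i|e_i|\le\Psi(1)$. Therefore
\[
4\E A^2=\sum_{i,j}(b_{j-i}+e_i)(b_{j-i}-e_j)\ge\sum_{i,j}b_{j-i}^2-5\Psi(1)^2 .
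\]
Since $\Psi(u)/\sqrt u$ is non-decreasing, for $k\ge1$ we have
\[
b_k\ge\frac12\Big(1-\sqrt{\tfrac{k-1}{k+1}}\Big)\Psi((k+1)h)\ge\frac{\Psi((k+1)h)}{2(k+1)} .
\]
Since $\Psi(u)/u$ is non-increasing, it follows that
\[
\sum_{i,j}b_{j-i}^2\ge N\sum_{1\le k\le N/2}b_k^2\ge\frac14\int_{2h}^{1/2}\frac{\Psi(u)^2}{u^2}\,du .
\]
This tends to infinity when $\J(1)=\infty$, which proves Theorem \ref{sharp} for $\gamma=1$.

\begin{proof}[Proof of Corollary \ref{stat}]
Extend $\sigma^2$ by $\sigma^2(h)=\sigma^2(1)\sqrt h$ for $h\ge1$. The left derivative of $\sigma^2$ at $1$ is at least $\sigma^2(1)/2$, so the extension is concave. It is thus the inverse $\Psi$ of a gauge. Sufficiency follows from Example \ref{exStat} and Theorem \ref{full}, with $\gamma=1$ and $\rho=2$. Necessity is the computation above.
\end{proof}

\subsection{The case $\gamma=2$}

Here we use a lacunary series in which long blocks of frequencies share one Gaussian coefficient. Assume $\sum_n(n+1)\phi_n^2=\infty$, and put
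\[
B_j=\{n:2^j\le n<2^{j+1}\},\qquad u_j=2^{-2^{j+3}},\qquad c_j^2=\phi_{2^{j+3}}=\frac{\Psi(u_j)}{\sqrt{u_j}},\qquad j\ge0 .
\]
Since $\phi$ is non-increasing, Cauchy condensation gives $\sum_j4^jc_j^4=\infty$. Let $f(t)=\operatorname{dist}(t,\mathbb Z)$ and $g(t)=f(t+\frac14)-\frac14$. Define
\[
f_n(t)=2^{-n/2}f(2^nt),\quad g_n(t)=2^{-n/2}g(2^nt),\qquad F^j=\sum_{n\in B_j}f_n,\quad G^j=\sum_{n\in B_j}g_n .
\]
With independent standard normal variables $\xi^i_j,\zeta^i_j$, set
\[
X^i=\sum_{j\ge0}c_j\big(\xi^i_jF^j+\zeta^i_jG^j\big),\qquad i=1,2 .
\]
The series converges uniformly almost surely, and the two components are i.i.d.

\emph{Step 1: the covariance.} The increment of $f_n$ or $g_n$ over an interval $I$ is at most $2^{-n/2}\min(1,2^n|I|)$ in absolute value. Hence
\[
\sum_j|F^j_I|\le C|I|^{1/2},\qquad|F^j_I|\le C2^{2^j}|I|,
\]
and the same holds for $G^j$. Let $I,J$ be intervals and $u=|I||J|>0$. If $u_j\le u$, then $c_j^2\le\Psi(u)/\sqrt u$. By the first bound, these $j$ contribute at most $C\Psi(u)$ to $\sum_jc_j^2|F^j_I||F^j_J|$. If $u_j>u$, then $c_j^2\le\sqrt{u_j}\,\Psi(u)/u$, and the second bound gives
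\[
c_j^2|F^j_I||F^j_J|\le C2^{-2^{j+2}}2^{2^{j+1}}\Psi(u),
\]
which is summable in $j$. The same applies to $G^j$. Thus $|R(I\times J)|\le C\Psi(|I||J|)$, and so $\Phi(|R(I\times J)|)\le C|I||J|$. By Example \ref{exControl}, $V_{2,\Phi}(R)<\infty$.

\emph{Step 2: the area.} The functions $f-\frac14$, $g$, $f'$ and $g'$ change sign under translation by $\frac12$. If $w,\tilde w$ are two such functions and $n<m$, then translating by $2^{-n-1}$ shows that $\int_0^1w(2^nt)\tilde w(2^mt)\,dt=0$. Also $\int_0^1f\,dg=-\frac18$, by direct computation. Hence, for all $n,m$,
\[
\int_0^1f_n\,dg_m=-\int_0^1g_m\,df_n=-\tfrac18\delta_{nm},\qquad\int_0^1f_n\,df_m=\int_0^1g_n\,dg_m=0 .
\]
Linear interpolation on the dyadic grid of generation $N$ preserves $f_n$ for $n\le N-1$ and $g_n$ for $n\le N-2$. It sends all the other $f_n$ and $g_n$ to zero. The interpolated path is a closed loop, and its area is
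\[
A=-\frac18\sum_jc_j^2\,\big(\xi^1_j\zeta^2_j-\zeta^1_j\xi^2_j\big)\,\#\{n\in B_j:n\le N-2\}.
\]
As $N\to\infty$, $\E A^2$ increases to $\frac1{32}\sum_j4^jc_j^4=\infty$. This completes the proof of Theorem \ref{sharp}.

\subsection{The centering cannot be omitted}

The following lead--lag example (compare \cite{FHL}) shows that (\ref{cont}) fails for uncentered lifts with dependent components, even when $\Phi(x)=x$. Let $B$ be a real Brownian motion and $X^\delta_t=(B_t,B_{(t-\delta)^+})$, $0\le\delta<1$. Then $v_1(R_{X^\delta};I)\le C|I|$ uniformly in $\delta$, and $|R_{X^\delta-X^0}|_\infty\le\delta$. Suppose $|D|<\delta$, and let $Z=(X^\delta)^D$. On each interval of $D$, the process $Z^2$ is determined by $B$ up to the left endpoint. It follows that
\[
\E\int_0^1Z^1\,dZ^2=1-\delta,\qquad\E\int_0^1Z^2\,dZ^1=0 .
\]
So the mean area is $(1-\delta)/2$ for all fine dissections, however small $\delta>0$ is. The area of $(X^0)^D$ vanishes identically.

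\section{Appendix: A Dyadic Kolmogorov Criterion}

The following is a variant of the criteria in \cite[Appendix II]{FV}. We include a proof because our moment bounds are stated for dyadic intervals only.

\begin{lemma}\label{kolm}
Let $\X,\Y$ be continuous $G^4(\R^d)$-valued processes, and let $0<1/p<H$. Suppose that for every dyadic $Q$ and $1\le k\le4$, the entries of $\pi_k\X_Q$ and $\pi_k\Y_Q$ are polynomials of degree at most $k$ in a common Gaussian family, and that
\[
|\pi_k\X_Q|_{L^2}+|\pi_k\Y_Q|_{L^2}\le K|Q|^{kH},\qquad|\pi_k(\X_Q-\Y_Q)|_{L^2}\le\delta|Q|^{kH}.
\]
Then $|d_{\phol}(\X,\Y)|_{L^q}\le C\delta^{1/4}\sqrt q$ for all $q\ge1$, with $C=C(H,p,d,K)$.
\end{lemma}

\begin{proof}
We may assume $\delta\le K$. Put
\[
\Lambda=\max_k\sup_Q\frac{(|\pi_k\X_Q|+|\pi_k\Y_Q|)^{1/k}}{|Q|^{1/p}},\qquad
\Delta_k=\sup_Q\frac{|\pi_k(\X_Q-\Y_Q)|}{|Q|^{k/p}} .
\]
For $q\ge2/(H-1/p)$, bound the supremum by a sum and use (\ref{hyper}):
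\[
\E\Delta_k^q\le\sum_{n\ge0}2^n\big(C\delta q^{k/2}2^{-nk(H-1/p)}\big)^q\le2\,(C\delta q^{k/2})^q .
\]
Hence $|\Delta_k|_{L^q}\le C\delta q^{k/2}$ for all $q\ge1$. In the same way, $|\Lambda|_{L^q}\le C\sqrt q$.

An interval $I$ with dyadic rational endpoints is a concatenation of dyadic intervals $Q_1,\dots,Q_m$, with at most two of each length. So $\sum_l|Q_l|^{1/p}\le C|I|^{1/p}$. Expand $\X_I=\X_{Q_1}\otimes\dots\otimes\X_{Q_m}$, and likewise $\Y_I$. Each term at level $k$ has at most $k$ non-trivial factors, which we change from $\X$ to $\Y$ one at a time. This gives
\[
|\pi_k\X_I|\le C\Lambda^k|I|^{k/p},\qquad|\pi_k(\X_I-\Y_I)|\le C|I|^{k/p}\sum_{j=1}^k\Delta_j\Lambda^{k-j}.
\]
By continuity these bounds hold for all $I$. The first one also holds for $\X_I^{-1}$. Since $\X_I^{-1}\otimes\Y_I=1+\X_I^{-1}\otimes(\Y_I-\X_I)$, we conclude that
\[
d_{\phol}(\X,\Y)\le C\sum_{1\le j\le k\le4}\big(\Delta_j\Lambda^{k-j}\big)^{1/k}.
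\]
By H\"older's inequality, each summand has $L^q$-norm at most $C\delta^{1/k}\sqrt q\le C\delta^{1/4}\sqrt q$.
\end{proof}

\end{document}
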